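\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ins}{\mathcal I}
\newcommand{\iA}{\mathcal I_A}
\newcommand{\iB}{\mathcal I_B}
\newcommand{\fam}{\mathcal S}
\DeclareMathOperator{\vote}{vote}
\DeclareMathOperator{\prv}{prev}
\DeclareMathOperator{\nxt}{next}
\newcommand{\RP}{\textsc{RobustPopularMatching}}
\newcommand{\RD}{\textsc{RobustDominantMatching}}
\newcommand{\Run}{\textnormal{\textsc{Propose}}}

\title{A Short Proof of the Dichotomy for Robust Popular Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of finding a matching that is popular, or dominant, in two instances at once.
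Bullinger, Cs\'aji, Gangam, and Shahkar proved that it is tractable when one agent changes their preferences and NP-complete when two agents do.
We give short proofs of both halves that use only Egerv\'ary's theorem and the NP-hardness of satisfiability.
For one agent, two runs of deferred acceptance suffice.
For two agents, one small reduction replaces both earlier ones.
It needs just one swap of adjacent alternatives by each of two agents on the same side, and so it also confirms a conjecture of Bullinger et al.
\end{abstract}

\section{Introduction}

In a two-sided matching market, workers and firms rank their possible partners.
The classical goal is a stable matching \citep{GS62}.
A weaker requirement, due to \citet{Gar75}, is popularity: no other matching should win a head-to-head vote among the agents.
A popular matching that also defeats every larger matching is called dominant.

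Since reported preferences may later be revised, \citet{BCGS24} ask for a matching that is popular, or dominant, both before and after a revision.
Their main result is a dichotomy.
Both problems can be solved in polynomial time if one agent revises their order, and both are NP-complete if two agents on the same side do.
For popularity, a second reduction gives NP-completeness when a worker and a firm each swap two adjacent alternatives.
They conjecture that two such swaps on the same side also lead to hardness.

We give a simpler proof of this dichotomy.
For one agent, the original algorithm builds an auxiliary instance for each possible partner and passes it to the popular edge or dominant edge algorithm of \citet{CK18}.
That step is short, but it rests on the structure theory behind these subroutines and on two analogues of the Rural Hospitals Theorem.
We need none of this.
We run deferred acceptance at most twice on the given graph and analyze it directly, which also yields linear running time (Theorem~\ref{thm:one}).

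For two agents, we give a single reduction that proves both hardness theorems and the conjecture (Theorem~\ref{thm:two}).
Each literal becomes a four-cycle.
One vote count shows that a solution cannot use edges between gadgets, and a labeling by signs certifies popularity without any case analysis of alternating paths.

\section{Related Work}

Our main tool is the known description of popularity by dual certificates, called witnesses.
It was introduced by \citet{KMN11}, shown to need only the values $0$ and $\pm1$ by \citet{Kav16}, and specialized to dominant matchings by \citet{CK18} and \citet{FKPZ19}.
We include a proof.
In our version, the changing agent votes against a matching whenever one of their orders does.
This is the idea behind the hybrid instances of \citet{BCGS24}.

Our algorithm combines two known devices.
Letting workers pass through their lists a second time with higher priority is how \citet{Kav14} finds a largest popular matching.
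Rejecting both of two incomparable proposals comes from the super-stability algorithm of \citet{Irv94}.
For dominance, the closest algorithm is that of \citet{Csa24}, who handles independently uncertain preferences by a reduction to stable matchings.
The point of our analysis is that such runs also decide robust \emph{popularity}, and that this can be seen without the decomposition theorem of \citet{CK18}.
For the corresponding questions about stability, see \citet{GMRV26}.

Encoding clauses as alternating paths that true literals interrupt, with extra edges between contradictory literals, goes back to \citet{FPZ18}.
The same-side reduction of \citet{BCGS24} follows this plan with six agents per literal and a firm that reorders a list of almost all workers.
We keep the plan but use four-cycles with two stable states, in the spirit of \citet{CFKP22}, who derive hardness results for popularity from stable matchings with or without certain augmenting paths.
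We do not invoke any of these hardness results.

\section{Preliminaries}

We first recall the model and then the certificates used in both proofs.

\subsection{Popular Matchings}

An \emph{instance} $\ins$ is a bipartite graph $(W\cup F,E)$ of \emph{workers} and \emph{firms} in which every agent $u$ has a strict order $\succ_u$ on their neighbors.
Being unmatched is worse than having any partner.
For a matching $M$, we write $V(M)$ for the set of matched agents and $M(u)$ for the partner of $u$.
The \emph{margin} $\Delta^{\ins}(M',M)$ is the number of agents who prefer $M'$ to $M$ minus the number who prefer $M$ to $M'$.
We call $M$ \emph{popular} if $\Delta^{\ins}(M',M)\le0$ for all matchings $M'$.
It is \emph{dominant} if, in addition, the inequality is strict whenever $|M'|>|M|$.

\subsection{Robust Popularity}

Given several instances on one graph, a matching is \emph{robust popular} if it is popular in all of them, and \emph{robust dominant} if it is dominant in all of them.
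The problems \RP{} and \RD{} ask whether such a matching exists for a given pair $(\iA,\iB)$.
A \emph{swap} exchanges two consecutive entries in the order of one agent.

\subsection{Witnesses}

Let $\fam$ be a nonempty set of instances on one graph that differ only in the order of one agent.
A single instance is a special case.
Fix a matching $M$.
For an agent $u$ and a neighbor $v$, let
\[
\vote_u(v)=\begin{cases}
0&\text{if }\{u,v\}\in M,\\
1&\text{if $u$ is unmatched, or $v\succ_u M(u)$ in some instance of $\fam$},\\
-1&\text{otherwise.}
\end{cases}
\]
The \emph{score} of an edge is $\omega(\{u,v\})=\vote_u(v)+\vote_v(u)\in\{-2,0,2\}$, and the score of a matching is the sum over its edges.
Only one agent's preferences depend on the instance, so every matching $M'$ satisfies
\begin{equation}\label{eq:margin}
\Delta(M',M):=\max_{\ins\in\fam}\Delta^{\ins}(M',M)=\omega(M')-|V(M)\setminus V(M')|.
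\end{equation}
A \emph{witness} for $M$ is a vector $\alpha\in\{-1,0,1\}^{W\cup F}$ that vanishes outside $V(M)$ and satisfies
\[
\alpha_u+\alpha_v\ge\omega(\{u,v\})\quad\text{for all }\{u,v\}\in E,
\qquad
\alpha_u+\alpha_v=0\quad\text{for all }\{u,v\}\in M.
\]
It is \emph{odd} if $\alpha_u=\pm1$ for all $u\in V(M)$.
Witnesses come from the duality theorem for weighted bipartite matching.

\begin{theorem}[\citealp{Ege31}]\label{thm:eg}
Let $M$ be a maximum-weight matching in a bipartite graph with nonnegative integer edge weights $q$.
Then there are nonnegative integers $y_u$, vanishing outside $V(M)$, such that $y_u+y_v\ge q(\{u,v\})$ on all edges, with equality on $M$.
\end{theorem}

\begin{lemma}\label{lem:witness}
A matching $M$ is robust popular for $\fam$ if and only if it has a witness.
It is robust dominant for $\fam$ if and only if it has an odd witness.
\end{lemma}

\begin{proof}
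The entries of a witness $\alpha$ sum to zero.
Hence every matching $M'$ satisfies
\[
\omega(M')\le\sum_{u\in V(M')}\alpha_u=-\sum_{u\in V(M)\setminus V(M')}\alpha_u\le|V(M)\setminus V(M')|,
\]
that is, $\Delta(M',M)\le0$.
Suppose that $\alpha$ is odd and $|M'|>|M|$.
Then $M'$ has an edge $\{u,v\}$ with $u\notin V(M)$.
Here $v\in V(M)$, since otherwise the edge has score $2$ while $\alpha_u+\alpha_v=0$.
So $\alpha_u+\alpha_v$ is odd, whereas scores are even, and the first inequality is strict.

Conversely, let $M$ be robust popular and set $q(e)=\omega(e)+|e\cap V(M)|\ge0$.
By \eqref{eq:margin}, $q(M')-q(M)=\Delta(M',M)\le0$ for all $M'$.
Take $y$ from Theorem~\ref{thm:eg}.
As $q=2$ on the edges of $M$, setting $\alpha_u=y_u-1$ on $V(M)$ and $\alpha_u=0$ elsewhere gives a witness.

If $M$ is robust dominant, set $q(e)=\omega(e)/2+1$ instead, so that
\[
2\bigl(q(M')-q(M)\bigr)=\Delta(M',M)+|V(M')\setminus V(M)|.
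\]
If $M$ does not have maximum weight, then some heavier $M'$ differs from it by a single alternating path or cycle.
The left side is then at least $2$, which forces an augmenting path with $\Delta(M',M)=0$.
This contradicts dominance, so Theorem~\ref{thm:eg} applies again.
As $q=1$ on the edges of $M$, setting $\alpha_u=2y_u-1$ on $V(M)$ and $\alpha_u=0$ elsewhere gives an odd witness.
\end{proof}

\section{Results}

We treat the two halves of the dichotomy in turn.
The proofs are independent of each other.

\subsection{Perturbations of One Agent}

Let the instances in $\fam$ differ only in the order of agent $x$.
By symmetry, we may assume that $x$ is a firm.
We use deferred acceptance in which each proposal carries a \emph{bid} from a set $L$, where $L=\{0\}$ or $L=\{-1,1\}$.
A proposal \emph{displaces} another proposal to the same firm if its bid is higher, or if the bids are equal and the firm prefers its worker in at least one instance.

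\begin{center}
\fbox{\parbox{0.93\textwidth}{
$\Run(L)$
\begin{enumerate}
\item Each worker goes through their list from best to worst, once for each bid in $L$, starting with the lowest bid.
They make their next proposal whenever no proposal of theirs is being held.
\item A firm rejects a proposal as soon as it has received one that displaces it, even if that one is or was rejected too.
Until then, it holds the proposal.
\item When no further proposal can be made, the run \emph{succeeds} if $x$ holds a proposal or has never received one.
In that case, return the pairs given by the held proposals.
\end{enumerate}}}
\end{center}

Of any two proposals to a firm, at least one displaces the other.
So each firm holds at most one proposal, and the output is a matching.
Every firm other than $x$ holds the best proposal it has received, if there is any.

\begin{example}
Let worker $w$ rank $x$ above a second firm $f$, and let worker $w'$ be adjacent only to $x$.
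Suppose that $x$ prefers $w$ in $\iA$ and $w'$ in $\iB$.
In either run, the first proposals of $w$ and $w'$ displace each other, and $w$ moves on to $f$.
For $L=\{0\}$, the run now fails.
For $L=\{-1,1\}$, worker $w'$ returns to $x$ with bid $1$, and the output is $\{\{w,f\},\{w',x\}\}$.
\hfill$\lhd$
\end{example}

We first check that the bids of a successful run form a witness.

\begin{lemma}\label{lem:sound}
A matching $M$ returned by $\Run(L)$ is robust popular.
If $L=\{-1,1\}$, it is robust dominant.
\end{lemma}

\begin{proof}
If firm $f$ holds a proposal of $w$ with bid $\beta$, set $\alpha_f=\beta$ and $\alpha_w=-\beta$.
Set all other entries to $0$.
By Lemma~\ref{lem:witness}, it suffices to show for each edge $\{w,f\}\notin M$ that
\[
(\vote_w(f)-\alpha_w)+(\vote_f(w)-\alpha_f)\le0.
\]
As the run succeeded, every firm that received a proposal holds one that no other displaces.
If $L=\{0\}$ and $\vote_w(f)=1$, then $w$ proposed to $f$, so $\vote_f(w)=-1$.
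This settles $L=\{0\}$.

Let $L=\{-1,1\}$.
Both terms are at most $2$, and we show that if one is positive, then the other is $-2$.
If the first is positive, then $w$ is unmatched or is held with bid $1$ by a firm worse than $f$.
So $w$ proposed to $f$ with bid $1$, which gives $\alpha_f=1$ and $\vote_f(w)=-1$.
If the second is positive, then $f$ received no proposal or holds one that any proposal of $w$ would displace.
So $w$ never proposed to $f$, which gives $\alpha_w=1$ and $\vote_w(f)=-1$.
\end{proof}

For the converse, fix any matching $M$ with a witness $\alpha$.
In the next two lemmas, votes refer to this $M$.
Call a proposal of $M(f)$ to $f$ \emph{protected} if its bid is at least $\alpha_f$.

\begin{lemma}\label{lem:protected}
Neither run rejects a protected proposal.
\end{lemma}

\begin{proof}
Consider the first such rejection.
Say that $f$ rejects a bid $\beta\ge\alpha_f$ of $M(f)$ because of a bid $\gamma$ of $w\ne M(f)$.
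Either $\beta=\gamma$ and $\vote_f(w)=1$, or $\beta=\gamma-2$.
In both cases,
\[
\alpha_f\le\vote_f(w)+\gamma-1.
\]
We claim that also
\[
\alpha_w\le\vote_w(f)-\gamma.
\]
If $\vote_w(f)=-1$, then $M(w)$ has already rejected $w$ with bid $\gamma$.
That proposal was not protected, so $\gamma<\alpha_{M(w)}=-\alpha_w$, as claimed.
If $\vote_w(f)=1$, the claim can fail only for $\alpha_w=\gamma=1$.
But then $M(w)$ has already rejected $w$ with bid $-1=\alpha_{M(w)}$, and that proposal was protected.

Adding the two inequalities gives $\alpha_w+\alpha_f<\omega(\{w,f\})$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:complete}
If $\alpha_x=0$, then $\Run(\{0\})$ succeeds.
If $\alpha_x\ne0$ or $\alpha$ is odd, then $\Run(\{-1,1\})$ succeeds.
\end{lemma}

\begin{proof}
Let $L$ be the bid set in question.
Suppose first that $x\notin V(M)$, so that $L=\{0\}$ or $\alpha$ is odd.
Every neighbor $w$ of $x$ has $\alpha_w\ge\vote_w(x)+1$.
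Hence $w$ prefers $M(w)$ to $x$, and $\alpha_w\ge0$.
It follows that $\alpha_{M(w)}\le\min L$, so the first proposal of $w$ to $M(w)$ is protected.
Thus $x$ receives no proposal, and the run succeeds.

Now let $x\in V(M)$, so that $\alpha_x\in L$, and suppose that $x$ holds nothing at the end.
Call a firm $f\in V(M)$ \emph{waiting} if there is a bid $\beta\in L$ with $\beta\le\alpha_f$ that $M(f)$ never made to $f$.
By Lemma~\ref{lem:protected}, $x$ is waiting, with $\beta=\alpha_x$.

Let $f$ be waiting for bid $\beta$.
Then $w=M(f)$ stopped at an earlier proposal, say to firm $g$ with bid $\gamma$, which $g$ still holds.
We show that $g$ is waiting too, and may assume $g\ne f$.
Either $\gamma=\beta$ and $\vote_w(g)=1$, or $\gamma=\beta-2$.
Using $\beta\le\alpha_f=-\alpha_w$ and then the witness inequality for $\{w,g\}$, we get
\[
\gamma\le\vote_w(g)-\alpha_w-1\le\alpha_g-\vote_g(w)-1.
\]
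If $\vote_g(w)=-1$, then $g\in V(M)$ and $\gamma\le\alpha_g$, and a bid $\gamma$ of $M(g)$ would have displaced the proposal of $w$.
If $\vote_g(w)=1$, then $\gamma=-1$ and $\alpha_g=1$, so again $g\in V(M)$, and a bid $1$ of $M(g)$ would have displaced it.
In both cases $g$ is waiting.

Thus $f\mapsto g$ is an injection of the finite set of waiting firms into itself.
Its image misses $x$, which is impossible.
\end{proof}

\begin{theorem}\label{thm:one}
\RP{} and \RD{} can be solved in linear time when the instances differ only in the order of one agent.
This holds for any number of instances, and a solution is found whenever one exists.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:witness}, \ref{lem:sound}, and~\ref{lem:complete}, a robust popular matching exists exactly if one of the two runs succeeds, and a robust dominant matching exists exactly if $\Run(\{-1,1\})$ succeeds.
A run makes at most $2|E|$ proposals.
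Each firm only needs to remember, for each of its orders, the best proposal so far, compared first by bid and then by rank.
With ranks stored on the edges, the total time is linear in the input size.
\end{proof}

\subsection{Perturbations of Two Agents}

In our reduction, the two instances have separate tasks.
Popularity in $\iA$ forces every clause to select a literal.
Popularity in $\iB$ forbids selecting two contradictory literals.

\begin{theorem}\label{thm:two}
\RP{} and \RD{} are NP-complete even if $\iB$ arises from $\iA$ by one swap in each of two orders.
The two agents may be required to be on the same side, or to be on opposite sides.
\end{theorem}

\begin{proof}
Throughout, scores and witnesses refer to one instance at a time.
Both problems are in NP, since by Lemma~\ref{lem:witness} a matching with a witness, or an odd witness, for each instance is a certificate.

We reduce from satisfiability of CNF formulas $\varphi$ whose clauses are nonempty and contain either only positive or only negative literals.
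This is NP-hard, because a mixed clause $C^+\vee C^-$ can be replaced by $(C^+\vee z)\wedge(C^-\vee\neg z)$ for a new variable $z$.
We write $o$ for an occurrence of a literal in $\varphi$, and use $p$ for positive and $n$ for negative occurrences.
We say that $p$ and $n$ \emph{conflict} if they have the same variable.

There is one worker $w_0$, and all other agents are grouped into \emph{blocks}:
\begin{itemize}
\item for $i\in\{1,2,3,4\}$, a block $P_i$ with a worker $w_i$ and a firm $f_i$;
\item for each occurrence $o$, a block $Q_o$ with workers $a_o,c_o$ and firms $b_o,d_o$.
\end{itemize}
The blocks of a clause form a chain.
If $o'$ directly follows $o$ in a clause, let $\nxt(o)=b_{o'}$ and $\prv(o')=a_o$.
If $o$ is last in its clause, let $\nxt(o)=f_3$.
For occurrences that are first in their clause, let $\prv(p)=w_1$ and $\prv(n)=w_0$.
The graph and the orders of $\iA$ are as follows, where square brackets denote an arbitrary fixed order.
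\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{rl|rl}
&\text{Workers}&&\text{Firms}\\\hline
a_p:&b_p\succ[b_n: n\text{ conflicting}]\succ d_p\succ\nxt(p)&b_p:&c_p\succ\prv(p)\succ a_p\\
c_p:&d_p\succ b_p&d_p:&w_2\succ a_p\succ c_p\\
a_n:&d_n\succ\nxt(n)\succ b_n&b_n:&a_n\succ[a_p:p\text{ conflicting}]\succ c_n\succ\prv(n)\\
c_n:&b_n\succ d_n&d_n:&c_n\succ a_n\\\hline
w_0:&f_1\succ[b_n:n\text{ first}]&&\\
w_1:&f_1\succ f_2\succ[b_p:p\text{ first}]&f_1:&w_1\succ w_0\\
w_2:&f_2\succ[\text{all }d_p]&f_2:&w_2\succ w_1\\
w_3:&f_4\succ f_3&f_3:&[a_p:p\text{ last}]\succ w_3\succ[a_n:n\text{ last}]\\
w_4:&f_4&f_4:&w_3\succ w_4
\end{array}
\]
To obtain $\iB$, let the firms $f_2$ and $f_4$ each swap their two neighbors.
For the version with opposite sides, let $f_4$ make the same swap and let $w_1$ swap $f_1$ and $f_2$, leaving the order of $f_2$ unchanged.
The argument below applies verbatim to both versions.

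Call a matching \emph{regular} if it consists of a perfect matching inside each block.
In a regular matching, an occurrence $o$ is either \emph{off}, with edges $\{a_o,b_o\}$ and $\{c_o,d_o\}$, or \emph{on}, with edges $\{a_o,d_o\}$ and $\{c_o,b_o\}$.
The \emph{gate} of $p$ is the edge $\{\prv(p),b_p\}$, and the gate of $n$ is $\{a_n,\nxt(n)\}$.
The scores for a regular matching can be read off the lists.
Only (S3) depends on the instance.
\begin{itemize}
\item[(S1)] The gate of $o$ has score $-2$ if $o$ is on and $0$ if $o$ is off.
Indeed, its endpoint outside $Q_o$ votes $-1$, and its endpoint in $Q_o$ votes $1$ exactly if $o$ is off.
\item[(S2)] On a \emph{conflict edge} $\{a_p,b_n\}$, each endpoint votes $1$ if its own occurrence is on and $-1$ otherwise.
\item[(S3)] The edges $\{w_1,f_2\}$ and $\{w_3,f_4\}$ have scores $-2$ and $2$ in $\iA$, respectively.
Both have score $0$ in $\iB$.
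\item[(S4)] All other edges have score $0$.
These are the edges inside blocks, the edges at $w_0$, and the edges $\{w_2,d_p\}$ and $\{a_p,f_3\}$.
\end{itemize}

\begin{claim}\label{cl:regular}
Every robust popular matching $M$ is regular.
\end{claim}

\begin{proof}
We have $\{w_4,f_4\}\in M$, since otherwise matching this pair wins two votes in $\iB$ and loses at most one.

Now work in $\iA$, and compare $M$ with the regular matching $M_0$ in which exactly the negative occurrences are on.
It gives every worker except $w_0$ and $w_3$ their first choice, and the first choice of $w_3$ is taken in $M$.
So on each edge of $M_0\setminus M$, the worker prefers $M_0$.
The two endpoints of an edge of $M_0$ therefore contribute at most $0$ to $\Delta^{\iA}(M,M_0)$, and they contribute $-2$ if the firm prefers $M_0$.
The only remaining agent, $w_0$, contributes at most $1$.
Since $\Delta^{\iA}(M,M_0)\ge0$, no firm prefers $M_0$.
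In particular, $M$ matches every firm, and it matches none to $w_0$, who is the last choice of every neighbor.

List the blocks as $P_1$, $P_2$, the chains of the positive clauses, the chains of the negative clauses, $P_3$, $P_4$.
Every edge between two blocks has its worker in the earlier one, and every block has as many workers as firms.
So the firms of the first block use up its workers, and by induction the same holds for every block.
\end{proof}

\begin{claim}\label{cl:sat}
If there is a robust popular matching $M$, then $\varphi$ is satisfiable.
\end{claim}

\begin{proof}
By Claim~\ref{cl:regular}, $M$ is regular.
If all occurrences $o_1,\dots,o_k$ of a clause are off, consider in $\iA$ the alternating path
\[
w_0,\ (f_1,w_1,)\ b_{o_1},a_{o_1},\ \dots,\ b_{o_k},a_{o_k},\ f_3,w_3,\ f_4,w_4,
\]
where the part in parentheses is present only for a positive clause.
If two conflicting occurrences $p$ and $n$ are both on, consider in $\iB$ the alternating path
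\[
w_0,\ f_1,w_1,\ f_2,w_2,\ d_p,a_p,\ b_n,c_n.
\]
By (S1)--(S4), either path has one edge of score $2$, and all its other edges have score $0$.
When we switch $M$ along the path, only the last agent becomes unmatched.
By \eqref{eq:margin}, the new matching beats $M$ with margin $1$, a contradiction.

Hence every clause has an occurrence that is on, and no two such occurrences conflict.
Making all these literals true satisfies $\varphi$.
\end{proof}

\begin{claim}\label{cl:dom}
If $\varphi$ is satisfiable, then there is a robust dominant matching.
\end{claim}

\begin{proof}
Fix a satisfying assignment and select one true occurrence in each clause.
Let $M$ be the regular matching in which exactly the selected occurrences are on.
It covers all firms, so no matching is larger, and it suffices to prove popularity.
No two selected occurrences conflict.
Thus no edge has positive score in $\iB$, where $\alpha=0$ is a witness.

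In $\iA$, only $\{w_3,f_4\}$ has positive score.
Cut the chain of each clause at the gate of its selected occurrence.
The cut lies just before the selected block in a positive clause and just after it in a negative clause.
Call $P_1$, $P_4$, and the blocks before the cuts \emph{high}, and all other blocks \emph{low}.
In high blocks, set $\alpha=1$ on firms and $\alpha=-1$ on workers.
In low blocks, use the opposite signs.
Set $\alpha_{w_0}=0$.

The values of $\alpha$ sum to $0$ on each edge of $M$ and to $2$ on $\{w_3,f_4\}$.
All neighbors of $w_0$ lie in high blocks.
So it remains to check that the edges from a worker in a high block to a firm in a low block have score $-2$.
These are $\{w_1,f_2\}$, the gates of the selected occurrences, and the conflict edges from a high $Q_p$ to a low $Q_n$.
In the last case, neither $p$ nor $n$ is selected, by the position of the cuts.
All three kinds have score $-2$ by (S1)--(S3), so $\alpha$ is a witness.
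\end{proof}

The construction takes polynomial time, and dominance implies popularity.
Claims~\ref{cl:sat} and~\ref{cl:dom} therefore show that both problems are NP-hard.
\end{proof}

\section{Conclusion}

Both halves of the dichotomy of \citet{BCGS24} follow from short arguments about witnesses.
When one agent changes their order, a single witness serves all instances, and deferred acceptance finds a solution if there is one.
When two agents change, the instances may need different witnesses, and this freedom encodes satisfiability.
It does so even if the two agents are firms with only two neighbors each.

Our algorithm returns a matching that is either stable in all instances or dominant in all instances.
It does not address the question of Bullinger et al.\ about finding a largest robust popular matching when one agent changes their order.

\begin{thebibliography}{99}

\bibitem[Bullinger et~al.(2024)]{BCGS24}
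M.~Bullinger, G.~Cs\'aji, R.~R. Gangam, and P.~Shahkar.
Robust popular matchings.
arXiv:2401.12653, 2024. Extended version of a paper at AAMAS 2024.

\bibitem[Cs\'aji(2024)]{Csa24}
G.~Cs\'aji.
Popular and dominant matchings with uncertain and multimodal preferences.
In \emph{Proceedings of IJCAI}, 2024. Extended version: arXiv:2310.14288.

\bibitem[Cseh et~al.(2022)]{CFKP22}
\'A.~Cseh, Y.~Faenza, T.~Kavitha, and V.~Powers.
Understanding popular matchings via stable matchings.
\emph{SIAM Journal on Discrete Mathematics}, 36, 2022. arXiv:1811.06897.

\bibitem[Cseh and Kavitha(2018)]{CK18}
\'A.~Cseh and T.~Kavitha.
Popular edges and dominant matchings.
\emph{Mathematical Programming}, 172, 2018. arXiv:1508.00614.

\bibitem[Egerv\'ary(1931)]{Ege31}
J.~Egerv\'ary.
On combinatorial properties of matrices (in Hungarian).
\emph{Matematikai \'es Fizikai Lapok}, 38:16--28, 1931.

\bibitem[Faenza et~al.(2018)]{FPZ18}
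Y.~Faenza, V.~Powers, and X.~Zhang.
Two-sided popular matchings in bipartite graphs with forbidden/forced elements and weights.
arXiv:1803.01478, 2018.

\bibitem[Faenza et~al.(2019)]{FKPZ19}
Y.~Faenza, T.~Kavitha, V.~Powers, and X.~Zhang.
Popular matchings and limits to tractability.
In \emph{Proceedings of SODA}, 2019. arXiv:1805.11473.

\bibitem[Gale and Shapley(1962)]{GS62}
D.~Gale and L.~S. Shapley.
College admissions and the stability of marriage.
\emph{American Mathematical Monthly}, 69:9--15, 1962.

\bibitem[Gangam et~al.(2026)]{GMRV26}
R.~R. Gangam, T.~Mai, N.~Raju, and V.~V. Vazirani.
Robust stable matchings: Dealing with changes in preferences.
arXiv:2601.07959, 2026.

\bibitem[G\"ardenfors(1975)]{Gar75}
P.~G\"ardenfors.
Match making: Assignments based on bilateral preferences.
\emph{Behavioral Science}, 20:166--173, 1975.

\bibitem[Irving(1994)]{Irv94}
R.~W. Irving.
Stable marriage and indifference.
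\emph{Discrete Applied Mathematics}, 48:261--272, 1994.

\bibitem[Kavitha(2014)]{Kav14}
T.~Kavitha.
A size-popularity tradeoff in the stable marriage problem.
\emph{SIAM Journal on Computing}, 43:52--71, 2014.

\bibitem[Kavitha(2016)]{Kav16}
T.~Kavitha.
Popular half-integral matchings.
In \emph{Proceedings of ICALP}, 2016.

\bibitem[Kavitha et~al.(2011)]{KMN11}
T.~Kavitha, J.~Mestre, and M.~Nasre.
Popular mixed matchings.
\emph{Theoretical Computer Science}, 412:2679--2690, 2011.

\end{thebibliography}

\end{document}
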